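# Sharp Fluctuation–Dissipation Inequalities for Score Matching in Diffusion Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-asymmetry entropy production (TAEP) of a diffusion model obeys fluctuation theorems, and its mean is the score-matching loss $L$. Its variance has been proposed as a measure of sampling quality, but mean and variance have been linked only by a truncated cumulant expansion and a limit theorem without a rate. Here we prove that the variance is at least $2L/r$ for Gaussian-smoothed data of arbitrary shape and any smooth Lipschitz score network. The constant $r$ depends only on the Lipschitz profile of the network, and it is optimal. The proof rests on an exact fluctuation relation for displaced trajectories. This relation also improves the tail bound $e^{-a}$ of the integral fluctuation theorem by the asymptotically optimal factor $\sqrt{r/(4\pi a)}$. For bounded data we prove an upper bound on the variance that is also linear in $L$. The results hold at any size of the loss, and they turn the variance into a certificate of data coverage.

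## 1 Main

A diffusion model generates data by reversing a noising process with a learned score field [1]. Ding, Quan and Tu [2] introduced the TAEP, the log-ratio of the forward and learned reverse trajectory weights. They derived its fluctuation theorems, identified its mean with the score-matching loss, and gave numerical evidence that its variance tracks data coverage. Their link between the two moments is the expansion "mean $=\frac12$ variance $+$ higher cumulants". They also proved that the variance vanishes with the mean when the squared TAEP is uniformly integrable.

The mean of this log-ratio has been studied closely. It bounds the Kullback–Leibler (KL) error of the generated law [3], and recent work has tightened that bound or gone around it [4–6]. The variance is used as a training loss for diffusion samplers [7]. For steady Langevin dynamics, the variance of the entropy production is at least twice its mean [8], but that argument needs stationarity. To our knowledge, no inequality lets the variance of the TAEP control the score-matching loss.

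In this work we prove such an inequality with the best constant, together with an upper bound and a sharper form of the fluctuation theorem. The method is to displace trajectories along the error of the model. Eldan and Lee [9] and Lehec [10] used this idea for Talagrand's convolution problem, where the reference measure is Gaussian. Shaposhnikov [11] recently shortened that proof with an identity of the same type as our Theorem 1, for a Brownian reference process. Here the reference is a nonlinear sampler whose drift need not be a score or even a gradient, and the displacement must be propagated through its linearized dynamics. We also use Bismut's variation of Girsanov weights [12] and a Cauchy–Schwarz step familiar from fluctuation–response inequalities [13].

Two consequences follow. First, the variance alone bounds the KL error and the generated mass of every set. Second, the variance contains a thermal part of order $L$, which must be separated from the part that signals mode collapse.

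## 2 Brief Review of Stochastic Thermodynamics

Let $P$ be the law of forward trajectories and $Q$ the law of the sampler's trajectories, read in the same time direction. We set $k_B=1$ and write the TAEP as $\sigma=\log(dP/dQ)$. Brackets without a subscript denote averages under $P$. The fluctuation theorems [14, 2] and the mean identity read

$$
\langle e^{-\sigma}\rangle=1,\qquad P(\sigma\in da)=e^{a}\,Q(\sigma\in da),\qquad \langle\sigma\rangle=L. \tag{1}
$$

The entropy production of the sampler is $-\sigma$. By Markov's inequality, it falls below $-a$ with probability

$$
Q(\sigma>a)\le e^{-a}. \tag{2}
$$

Equation (1) alone gives nothing more. Let $\sigma=m>0$ with $P$-probability $1-\eta$, and choose its other value so that $\langle e^{-\sigma}\rangle=1$. As $\eta\to0$, the mean tends to $m$ while the variance is $O(\eta\log^2\eta)$. The bound (2) is also approached, for $a$ just below $m$. Any improvement must therefore use the dynamics.

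## 3 Fluctuations of the time-asymmetry entropy production

### 3.1 Diffusion model in signal-to-noise coordinates

In units where mobility times temperature equals one, the forward process is
$$dx=-\lambda x\,dt+\sqrt2\,dW',\qquad t\in[0,\tau],\quad x\in\mathbb R^n .$$
It is variance-exploding for $\lambda=0$ and variance-preserving for $\lambda>0$. The sampler starts from $p(\cdot,\tau)$ and follows
$$d\tilde x=[\lambda\tilde x+2s(\tilde x,\tau-\tilde t)]\,d\tilde t+\sqrt2\,d\tilde W .$$
The loss is $L=\int_0^\tau\langle|s-\nabla\log p|^2\rangle\,dt$.

We take $x(0)=z+\delta N$, where $N$ is standard Gaussian, $\delta>0$, and the clean sample $z$ has an arbitrary law $\nu$. We assume a finite fourth moment so that all variances are finite. This covers the Gaussian mixtures of Ref. [2] and models stopped at a positive noise level.

We use the coordinates of stochastic localization [15]:
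$$v=\delta^2+2\int_0^te^{2\lambda t'}dt',\qquad u=1/v,\qquad y_u=ue^{\lambda t}x(t).$$
Generation runs from $u_0=1/v(\tau)$ to $U=\delta^{-2}$, and $u_0=0$ corresponds to $\tau=\infty$. The network defines the denoiser $D(y,u)=e^{\lambda t}x+ve^{-\lambda t}s(x,t)$. The two laws become (Supplement, Section I)

$$
P:\ y_u=uz+W_u,\qquad\qquad Q:\ dy=D(y,u)\,du+dB^Q, \tag{3}
$$

with Brownian motions $W$ and $B^Q$ and the same law at $u_0$. Let $D^*(y,u)=\langle z\mid y_u=y\rangle$ be the optimal denoiser, and let $h=D^*-D$ be the error. Writing $\|\cdot\|$ for the norm of $L^2(u_0,U)$, we have

$$
\sigma=\int h\cdot dB+\tfrac12\|h\|^2,\qquad \langle\|h\|^2\rangle=2L, \tag{4}
$$

where $dB=dy-D^*du$ is a Brownian increment under $P$.

**Assumption.** $D$ is measurable and continuously differentiable in $y$, and $D(0,\cdot)$ is bounded. Its Jacobian satisfies $|\nabla D(y,u)|_{\rm op}\le k(u)$ for a bounded function $k$, which we call the Lipschitz profile.

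The profile enters through one number. Let $(\mathcal Vf)(u)=k(u)\int_{u_0}^uf$, and define

$$
r=\|(I-\mathcal V)^{-1}\|_{\rm op}^2=\sup_{\xi(u_0)=0}\frac{\int\dot\xi^2\,du}{\int(\dot\xi-k\xi)^2\,du}, \tag{5}
$$

where $\xi$ is scalar. Thus $r$ involves neither $n$ nor $\nu$. Two cases are explicit (Supplement, Section I):

- If $k=c/(1+cu)$, the profile of a Gaussian denoiser, then $r=(1+cU)/(1+cu_0)$.
- If $k=\kappa/u$ with $\kappa>\frac12$ and $u_0>0$, then $\sqrt r\le1+\frac{\kappa}{2\kappa-1}(U/u_0)^{\kappa-1/2}$.

A sampler started from a Gaussian prior is included as a model with $u_0=0$. The identity and inequalities of Theorems 1–3 also hold for discretized samplers at any step size. Section I of the Supplement gives both reductions.

### 3.2 A fluctuation relation for displaced trajectories

Call a displacement $\xi_u=\int_{u_0}^u\dot\xi$ *causal* if $\dot\xi$ is progressively measurable with respect to the trajectory $y$ and $\|\dot\xi\|$ is bounded by a constant. Under $y\to y+\varepsilon\xi$, the actions of the two processes in (3) change at first order by

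$$
A_P=\int\dot\xi\cdot dW,\qquad A_Q=\int(\dot\xi-\nabla D\,\xi)\cdot dB^Q. \tag{6}
$$

**Theorem 1.** *For every causal displacement and every real $a$,*

$$
\langle A_P\,\mathbf 1_{\sigma>a}\rangle_P=e^{a}\,\langle A_Q\,\mathbf 1_{\sigma>a}\rangle_Q. \tag{7}
$$

The proof is in the Supplement, Section II. The detailed fluctuation theorem compares the two weights of the surface $\sigma=a$. Equation (7) compares the two probability fluxes through that surface. The true score does not appear in (6), which is why the next two results need no regularity of $\nu$.

### 3.3 The variance controls the loss

Let $V=\operatorname{Var}\sigma$, and let $V_{\rm in}=\langle\operatorname{Var}(\sigma\mid z)\rangle$ be its within-sample part. The linear response of the sampler to its own error is the solution of $\dot\xi=\nabla D\,\xi+h$ with $\xi_{u_0}=0$. For $L>0$, we define the mean amplification $\chi=\langle\|\dot\xi\|^2\rangle/\langle\|h\|^2\rangle$.

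**Theorem 2 (main result).** *For every dimension, data law and network as above,*

$$
V\ \ge\ V_{\rm in}\ \ge\ \frac{2L}{\chi}\ \ge\ \frac{2L}{r}. \tag{8}
$$

*For $u_0=0$ and every profile $k$, the infimum of $V/(2L)$ over all data laws and networks with that profile equals $1/r$.*

The proof is in the Supplement, Sections III and V. In particular, the steady-state bound $V\ge2L$ fails for the TAEP, and (8) is its sharp replacement.

### 3.4 A sharper bound on negative entropy production

**Theorem 3.** *For $a>0$ and $\gamma=\sqrt{r/(4\pi a)}$,*

$$
Q(\sigma>a)\le e^{-a}\left[\gamma+\sqrt{\frac{\gamma}{2a}}+\frac1{2a}\right]. \tag{9}
$$

*For $u_0=0$ and every profile $k$, the supremum of $Q(\sigma>a)$ over all dimensions, data laws and networks with that profile is $(1+o(1))\,\gamma e^{-a}$ as $a\to\infty$.*

The proof is in the Supplement, Sections IV and V. For the denoiser of a Gaussian, the order $e^{-a}/\sqrt a$ is the result of Refs. [9–11]. Theorem 3 extends it to all Lipschitz samplers, with the exact leading constant for each profile.

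### 3.5 The loss controls the variance

Suppose that $h=h_1+h_2$, where $h_1(\cdot,u)$ is $\ell(u)$-Lipschitz and $\|h_2\|\le b$ along every trajectory. Let $c_\nu$ be the least constant such that
$$\operatorname{Var}_\nu(f^2)\le4c_\nu\langle f^2\rangle_\nu\qquad\text{for all 1-Lipschitz } f\ge0 .$$
It is at most the Poincaré constant of $\nu$. It is also at most $R^2$ if $\nu$ is supported in a ball of radius $R$. Put

$$
\Gamma_{\rm in}=\Big(\int u\,\ell^2du\Big)^{1/2}+2b,\qquad \Gamma=\Big(\int(u+c_\nu u^2)\,\ell^2du\Big)^{1/2}+2b .
$$

**Theorem 4.** *One has*

$$
V_{\rm in}\le2L(1+\Gamma_{\rm in})^2,\qquad \big|\sqrt V-\sqrt{2L}\big|\le\Gamma\sqrt{2L}. \tag{10}
$$

*The 2-Wasserstein distance between the law of $\sigma$ and $\mathcal N(L,2L)$ is at most $\Gamma\sqrt{2L}+(2\Gamma)^{1/2}(2L)^{1/4}$.*

The proof is in the Supplement, Section VI. The relation $V\approx2L$ of Ref. [2] therefore holds whenever $\Gamma$ is small, however large the loss may be.

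If $\nu$ lies in the ball of radius $R$ around $z_0$, we may take $h_1=z_0-D$ and $h_2=D^*-z_0$. Together with Theorem 2, this gives

$$
\frac1r\ \le\ \frac{V}{2L}\ \le\ \left[1+\Big(\int(u+R^2u^2)k^2du\Big)^{1/2}+\frac{2R}{\delta}\right]^2. \tag{11}
$$

Mean and variance are thus equivalent, with explicit constants and no uniform-integrability hypothesis. The order $R^2/\delta^2$ on the right cannot be lowered (Section 4.2).

## 4 Applications

### 4.1 The variance as a certificate of coverage

Let $p$ be the law of $x(0)$ and $q$ the generated law. Data processing gives $D_{\rm KL}(p\|q)\le L$. For a set $A$ with $p(A)>0$, Jensen's inequality gives
$$q(A)=\langle e^{-\sigma}\mathbf 1_A\rangle\ge p(A)\,e^{-\langle\sigma\mid A\rangle},$$
and Cauchy–Schwarz gives $\langle\sigma\mid A\rangle\le L+\sqrt{V/p(A)}$. Theorem 2 then yields

$$
D_{\rm KL}(p\|q)\le\frac r2V,\qquad q(A)\ge p(A)\exp\left[-\frac r2V-\sqrt{\frac{V}{p(A)}}\right]. \tag{12}
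$$

Reference [2] related the variance to the generated law by assuming that the network is an exact score field and that $\tau\to\infty$. Equation (12) needs neither assumption.

The certificate is useful for a target known only up to normalization, with the sampler started from a Gaussian prior. The unknown normalization shifts $\sigma$ by a constant. It therefore obstructs the evaluation of $L$ from forward trajectories, but not that of $V$.

### 4.2 Thermal fluctuations and mode collapse

We split $V=V_{\rm in}+\operatorname{Var}\langle\sigma\mid z\rangle$. A similar split appears in Ref. [2], which conditions on $x(0)$ instead of $z$. Theorems 2 and 4 give

$$
2L/r\le V_{\rm in}\le2L(1+\Gamma_{\rm in})^2,
$$

and this does not involve $c_\nu$. A variance of order $L$ is thus unavoidable and is no evidence of uneven sampling. Any excess above the upper bound must come from differences between clean samples.

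This excess can diverge while the loss vanishes. Take $n=1$, $u_0=0$ and $D=0$. Let $z=R$ with probability $w$ and $z=0$ otherwise, so that the model misses one mode. With $\rho=R^2/\delta^2\to\infty$ and $w=\rho^{-3/2}$, we find (Supplement, Section VI)

$$
L\sim\tfrac12\rho^{-1/2},\qquad V\sim\tfrac14\rho^{1/2},\qquad V_{\rm in}=O(L). \tag{13}
$$

Hence $V/(2L)\sim\rho/4$, which matches the order in (11). A small loss alone does not justify truncating the cumulant expansion.

## 5 Outlook

The constant $r$ can be very large for networks that resolve well-separated modes. Theorem 2 shows that Lipschitz information cannot give a better one, so the averaged quantity $\chi$ is the natural object to measure in trained models.

Three questions remain open. We proved optimality only for $u_0=0$, and the constant might improve at finite $\tau$ with exact initialization. The upper bound in (11) is shown to be optimal only in its order in $R/\delta$. Finally, our proofs use the linearity of the forward force, and nonlinear forces would need a further argument.

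## Supplementary Material

### I. Coordinates and the response constant

**Derivation of (3) and (4).** The forward process satisfies $e^{\lambda t}x(t)=z+\beta_{v(t)}$ for a Brownian motion $\beta$. By time inversion, $W_u=u\beta_{1/u}$ is a Brownian motion, which gives $P$ in (3).

For the sampler, put $t=\tau-\tilde t$ and $X=e^{\lambda t}\tilde x$. Then
$$dX=e^{\lambda t}(2s\,d\tilde t+\sqrt2\,d\tilde W),\qquad du=2u^2e^{2\lambda t}d\tilde t .$$
So $y=uX$ has drift $X+ve^{-\lambda t}s=D$ and unit quadratic variation in $u$.

Tweedie's formula gives $D^*=e^{\lambda t}x+ve^{-\lambda t}\nabla\log p$. Therefore $\frac12|h|^2du=|s-\nabla\log p|^2d\tilde t$, and $\langle\|h\|^2\rangle=2L$.

Under $P$, the innovation $B$ is a Brownian motion in the filtration of $y$. Both path laws are equivalent to Brownian motion with the common initial law: $P$ is a mixture of constant drifts, and the drift of $Q$ has linear growth. Girsanov's theorem gives (4), with $dB^Q=dB+h\,du$. Converting its stochastic integral to forward time recovers the expression with Hyvärinen's kernel in Ref. [2]. The fourth moment of $\nu$ ensures $\sigma\in L^2(P)$.

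**Lemma.** *If $\dot\xi=\nabla D(y_u,u)\,\xi+g$ and $\xi_{u_0}=0$, then $\|\dot\xi\|^2\le r\|g\|^2$ on every trajectory.*

*Proof.* Pointwise, $|\dot\xi|\le\mathcal V|\dot\xi|+|g|$. The Volterra operator $\mathcal V$ preserves positivity and has spectral radius zero. Iterating the inequality gives $|\dot\xi|\le(I-\mathcal V)^{-1}|g|$. ∎

**The two profiles.** If $k=c/(1+cu)$, then $\dot k=-k^2$. Integration by parts and Cauchy–Schwarz give

$$
\int(\dot\xi-k\xi)^2=\int\dot\xi^2-k(U)\,\xi(U)^2\ \ge\ \frac{1+cu_0}{1+cU}\int\dot\xi^2,
$$

with equality for constant $\dot\xi$.

If $k=\kappa/u$, the operator $(I-\mathcal V)^{-1}-I$ has kernel $\kappa u^{\kappa-1}u'^{-\kappa}\mathbf 1_{u'<u}$. Its Hilbert–Schmidt norm is at most $\frac{\kappa}{2\kappa-1}(U/u_0)^{\kappa-1/2}$.

**Gaussian priors.** Suppose the sampler starts at $u_1>0$ from $y_{u_1}\sim\mathcal N(0,(u_1+cu_1^2)I)$ with $c\ge0$. Extend it to $[0,u_1]$ by $D=cy/(1+cu)$, which produces this law at $u_1$. Given its endpoint, the added segment is a Brownian bridge under both $P$ and $Q$, so it leaves $\sigma$ unchanged. The mean $L$ now includes the prior mismatch.

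**Discretized samplers.** Consider the chain
$$y_{i+1}=y_i+\Delta_iD(y_i,u_i)+\sqrt{\Delta_i}\,N_i,\qquad \Delta_i=u_{i+1}-u_i .$$
Interpolate it by freezing the drift on each step. Between grid points both laws are Brownian bridges, so $\sigma$ equals the log-ratio of the two discrete chains. Its mean $L$ includes the discretization error.

On each step, replace $\nabla D\,\xi_u$ by $\nabla D(y_i,u_i)\,\xi_{u_i}$ and $k(u)$ by $k(u_i)$. The Lemma still holds because $|\xi_{u_i}|\le\int_{u_0}^u|\dot\xi|$. Sections II–IV then apply without change.

### II. Proof of Theorem 1

Let $y^\varepsilon=y+\varepsilon\xi$, and define

$$
g_\varepsilon=\dot\xi-\frac{D(y^\varepsilon_u,u)-D(y_u,u)}{\varepsilon}.
$$

Since $|g_\varepsilon|\le|\dot\xi|+k|\xi|$, the norm $\|g_\varepsilon\|$ is bounded by a constant independent of $\varepsilon$. Also $g_\varepsilon\to\dot\xi-\nabla D\,\xi$ pointwise. Introduce the weights

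$$
Z^P_\varepsilon=e^{-\varepsilon\int\dot\xi\cdot dW-\frac12\varepsilon^2\|\dot\xi\|^2},\qquad
Z^Q_\varepsilon=e^{-\varepsilon\int g_\varepsilon\cdot dB^Q-\frac12\varepsilon^2\|g_\varepsilon\|^2}.
$$

Both are terminal values of true exponential martingales, with all moments bounded for $|\varepsilon|\le1$.

Under $Z^P_\varepsilon P$, the process $W+\varepsilon\xi$ is a Brownian motion independent of $z$, where $\xi=0$ before $u_0$. Hence $y^\varepsilon$ has law $P$.

Under $Z^Q_\varepsilon Q$, the process $B^Q+\varepsilon\int g_\varepsilon$ is a Brownian motion, and
$$dy^\varepsilon=D(y^\varepsilon,u)\,du+dB^Q+\varepsilon g_\varepsilon\,du .$$
By uniqueness for Lipschitz drifts, $y^\varepsilon$ has law $Q$.

Let $E$ be the set of trajectories with $\sigma>a$. The two changes of measure give

$$
P(E)-e^aQ(E)=\big\langle\mathbf 1_E(y^\varepsilon)\,(Z^P_\varepsilon-e^{a-\sigma}Z^Q_\varepsilon)\big\rangle
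\le\big\langle(Z^P_\varepsilon-e^{a-\sigma}Z^Q_\varepsilon)_+\big\rangle=:G(\varepsilon),
$$

where $\sigma$ is evaluated on the undisplaced trajectory. Equality holds at $\varepsilon=0$, so $G$ has a minimum there.

By the Itô isometry and dominated convergence, $(1-Z^P_\varepsilon)/\varepsilon\to A_P$ in $L^2(P)$ and $(1-Z^Q_\varepsilon)/\varepsilon\to A_Q$ in $L^2(Q)$. Since $e^{-\sigma}dP=dQ$, it follows that

$$
G(\varepsilon)=\big\langle(1-e^{a-\sigma}-\varepsilon Y)_+\big\rangle+o(\varepsilon),\qquad Y=A_P-e^{a-\sigma}A_Q\in L^1(P).
$$

If $P(\sigma=a)=0$, dominated convergence shows that $G'(0)$ exists and equals $-\langle Y\mathbf 1_{\sigma>a}\rangle$. This derivative must vanish, which is (7). Only countably many values of $a$ are excluded. Both sides of (7) are right-continuous in $a$, so the identity holds for all $a$. ∎

### III. Proof of the inequalities in Theorem 2

The integral $A_P$ is a martingale in the filtration generated by $z$ and $W$. Hence

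$$
\langle A_P\mid z\rangle=0,\qquad\langle A_P^2\rangle=\langle\|\dot\xi\|^2\rangle .
$$

We may therefore replace $\mathbf 1_{\sigma>a}$ on the left of (7) by $\mathbf 1_{\sigma>a}-\mathbf 1_{0>a}$. Integrating over $a\in\mathbb R$ gives

$$
\langle\sigma A_P\rangle=\langle e^\sigma A_Q\rangle_Q=\langle A_Q\rangle=\Big\langle\int(\dot\xi-\nabla D\,\xi)\cdot h\,du\Big\rangle. \tag{S1}
$$

Fubini's theorem applies because $\sigma$, $A_P$ and $A_Q$ lie in $L^2(P)$. The last equality uses $dB^Q=dB+h\,du$.

Put $\Theta_u=\int_{u_0}^u|h|^2$ and $\Theta=\Theta_U$. For $K>0$, let
$$g^K=h\,\mathbf 1_{\Theta_u<K},\qquad \dot\xi^K=\nabla D\,\xi^K+g^K,\qquad \xi^K_{u_0}=0 .$$
Then $\|g^K\|^2=\min(\Theta,K)$, so $\xi^K$ is causal by the Lemma. Equation (S1) and Cauchy–Schwarz give

$$
\langle\min(\Theta,K)\rangle=\big\langle(\sigma-\langle\sigma\mid z\rangle)A_P\big\rangle\le\sqrt{V_{\rm in}\,\langle\|\dot\xi^K\|^2\rangle}.
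$$

Let $K\to\infty$. The left side tends to $2L$. Since $\langle\|g^K-h\|^2\rangle\to0$, the Lemma gives $\langle\|\dot\xi^K\|^2\rangle\to2L\chi$. Hence $V_{\rm in}\ge2L/\chi$. The Lemma also gives $\chi\le r$, and the law of total variance gives $V\ge V_{\rm in}$. ∎

### IV. Proof of the inequality in Theorem 3

Use the displacement $\xi^K$ with $K=2a$. Write $\bar M=\int g^K\cdot dB$. Then
$$A_Q=\min(\Theta,2a)+\bar M,\qquad \langle\bar M^2\rangle\le2a .$$

We claim that $A_Q\ge2a-|\bar M|$ on $\{\sigma>a\}$. This is immediate if $\Theta\ge2a$. Otherwise $\sigma=\bar M+\Theta/2>a$, and so $A_Q=\Theta+\bar M>2a-\bar M$.

Set $f=e^{a-\sigma}\mathbf 1_{\sigma>a}\in[0,1]$ and $m=\langle f\rangle=e^aQ(\sigma>a)$. The right side of (7) equals $\langle fA_Q\rangle$. Using $\langle f^2\rangle\le m$, we obtain

$$
\langle fA_Q\rangle\ge2am-\langle f|\bar M|\rangle\ge2am-\sqrt{2am}. \tag{S2}
$$

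By the Lemma, the quadratic variation of $A_P$ is at most $2ar$. The Dambis–Dubins–Schwarz theorem represents $A_P$ as a Brownian motion $\beta$ evaluated at a stopping time bounded by $2ar$. Since $\beta_+$ is a submartingale, the left side of (7) is at most

$$
\langle(A_P)_+\rangle\le\langle(\beta_{2ar})_+\rangle=\sqrt{ar/\pi}. \tag{S3}
$$

Combining (7), (S2) and (S3) gives $m\le\gamma+\sqrt{m/(2a)}$. This implies $\sqrt m\le\sqrt\gamma+(2a)^{-1/2}$. Substituting the second inequality into the first yields (9). ∎

### V. Optimality in Theorems 2 and 3

Take $n=1$, $u_0=0$ and $z=0$, so that $y=W=B$ under $P$. For a bounded function $\phi$ with $\|\phi\|=1$, choose

$$
D(y,u)=k(u)\,y+\alpha\,\phi(u),\qquad\alpha>0 .
$$

Then $h=-kW-\alpha\phi$. Since $\int\phi\,kW\,du=\int(\mathcal V^*\phi)\,dW$, equation (4) becomes

$$
\sigma=\tfrac12\alpha^2+\alpha\theta N+\zeta .
$$

Here $\theta=\|(I-\mathcal V)^*\phi\|$, and $N=-\theta^{-1}\int(I-\mathcal V)^*\phi\,dW$ is standard Gaussian. The remainder
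$$\zeta=-\int kW\,dW+\tfrac12\int k^2W^2du$$
is square-integrable and does not depend on $\alpha$. Bounded functions are dense in $L^2$, so (5) gives $\inf_\phi\theta^2=1/r$.

As $\alpha\to\infty$, we have $2L=\alpha^2+O(1)$ and $V=\alpha^2\theta^2+O(\alpha)$. Thus $V/(2L)\to\theta^2$, which proves optimality in Theorem 2.

For Theorem 3, set $a=\alpha^2/2$. The variable $\zeta$ is a quadratic functional of $W$. Splitting off the Gaussian coordinate $N$ gives $\zeta=\zeta_0+\zeta_1N+\zeta_2N^2$, with $(\zeta_0,\zeta_1,\zeta_2)$ independent of $N$. With $F(x)=e^{-x}\mathbf 1_{x>0}$ and the substitution $N=x/(\alpha\theta)$,

$$
\alpha\theta\,e^aQ(\sigma>a)=\left\langle\int\frac{e^{-x^2/(2\alpha^2\theta^2)}}{\sqrt{2\pi}}\,
F\Big(x+\zeta_0+\frac{\zeta_1x}{\alpha\theta}+\frac{\zeta_2x^2}{\alpha^2\theta^2}\Big)dx\right\rangle .
$$

Since $\int F=1$, Fatou's lemma shows that the lower limit of the right side is at least $(2\pi)^{-1/2}$. Therefore
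$$\liminf_{a\to\infty}\sqrt a\,e^aQ(\sigma>a)\ge\frac1{\theta\sqrt{4\pi}} .$$
Letting $\theta^2$ approach $1/r$ matches the leading term of (9). ∎

### VI. Proof of Theorem 4 and of equation (13)

**Fluctuations of the accumulated error.** Let $H=(\|h_1\|-b)_+$, viewed as a function of $z$ and $W$. Then $H\le\|h\|\le H+2b$, and so

$$
\langle H^2\rangle\le2L,\qquad0\le\Theta-H^2\le4b\sqrt\Theta. \tag{S4}
$$

Put $\Lambda_1^2=\int u\,\ell^2du$ and $\Lambda_2^2=\int u^2\ell^2du$. A shift $\xi$ of $W$ satisfies $|\xi_u|^2\le u\int_0^U|\dot\xi|^2$. Hence $H$ is $\Lambda_1$-Lipschitz in $W$ for the Cameron–Martin norm. The Gaussian Poincaré inequality, which bounds a variance by the mean squared Cameron–Martin gradient, gives

$$
\operatorname{Var}(H^2\mid z)\le4\Lambda_1^2\,\langle H^2\mid z\rangle .
$$

Similarly, $H$ is $\Lambda_2$-Lipschitz in $z$. By Minkowski's inequality, so is $\langle H^2\mid z\rangle^{1/2}$. The definition of $c_\nu$ then gives

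$$
\operatorname{Var}\langle H^2\mid z\rangle\le4c_\nu\Lambda_2^2\,\langle H^2\rangle .
$$

Both $X\mapsto(\operatorname{Var}X)^{1/2}$ and $X\mapsto\langle\operatorname{Var}(X\mid z)\rangle^{1/2}$ are seminorms dominated by the $L^2$ norm. With (S4), the triangle inequality yields

$$
\langle\operatorname{Var}(\Theta\mid z)\rangle^{1/2}\le2\Gamma_{\rm in}\sqrt{2L},\qquad(\operatorname{Var}\Theta)^{1/2}\le2\Gamma\sqrt{2L}. \tag{S5}
$$

**Proof of Theorem 4.** Write $\sigma=M+\Theta/2$, where $M=\int h\cdot dB$ has mean zero and variance $2L$. Applying the triangle inequality again with (S5) proves (10).

For the Gaussian approximation, represent $M=\beta_\Theta$ for a Brownian motion $\beta$ with stopping time $\Theta$. Then
$$\langle(\beta_\Theta-\beta_{2L})^2\rangle=\langle|\Theta-2L|\rangle\le(\operatorname{Var}\Theta)^{1/2}.$$
The $L^2$ distance between $\sigma$ and $\beta_{2L}+L$ is therefore at most $(\operatorname{Var}\Theta)^{1/4}+\frac12(\operatorname{Var}\Theta)^{1/2}$. Equation (S5) gives the stated bound. ∎

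**Bounds on $c_\nu$.** The bound by the Poincaré constant follows from $|\nabla f^2|\le2f$. If $\nu$ lies in a ball of radius $R$, then $f$ ranges over an interval $[f_-,f_+]$ of length at most $2R$. With $\mu=\langle f^2\rangle_\nu$, the Bhatia–Davis inequality and the arithmetic–geometric mean inequality give

$$
\operatorname{Var}_\nu(f^2)\le(f_+^2-\mu)(\mu-f_-^2)\le(f_+-f_-)^2\mu\le4R^2\mu .
$$

**The missing mode.** In the example of Section 4.2, $Q$ is Wiener measure and

$$
\sigma=\log(1-w+we^{J}),\qquad J=Ry_U-\rho/2 .
$$

Given $z=0$, we have $J\sim\mathcal N(-\rho/2,\rho)$ and $\log(1-w)\le\sigma\le4e^{J/4}$. Since $\langle e^{J/2}\mid z=0\rangle=e^{-\rho/8}$, this gives $\sigma=O(w)$ in $L^2$.

Given $z=R$, we have $J\sim\mathcal N(\rho/2,\rho)$ and $J+\log w\le\sigma\le J_+$. This gives $\sigma=\rho/2+O(\sqrt\rho)$ in $L^2$.

Consequently $L\sim w\rho/2$, $V\sim w\rho^2/4$ and $V_{\rm in}=O(w\rho)$. Setting $w=\rho^{-3/2}$ gives (13). ∎
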